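\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sn}{\mathit{sn}}
\newcommand{\tn}{\mathit{tn}}

\title{Slices of higher Auslander algebras\\ and the number of neighbourly spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct triangulated spheres from triangulations of cyclic polytopes which correspond to slices of the higher Auslander algebras of type $\mathbb{A}$. For every $d\geq3$ we obtain $2^{\Omega(\nu^{\lceil d/2\rceil})}$ combinatorial types of neighbourly $d$-spheres with $\nu$ vertices. The exponent $\lceil d/2\rceil$ is optimal. In odd dimensions it exceeds by one the exponents obtained by Shemer, Padrol, and Novik and Zheng. In particular, there are $2^{\Omega(\nu^2)}$ neighbourly $3$-spheres, and almost none of them is polytopal. Our spheres are shellable, which determines the number of shellable neighbourly spheres up to a constant factor in its logarithm. We also encode an arbitrary triangulation of a closed $3$-manifold in a neighbourly one with linearly many vertices. This proves the three-dimensional case of a conjecture of Kalai up to a linear change in the number of vertices.
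\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A simplicial $d$-sphere is \emph{neighbourly} if any $\lceil d/2\rceil$ of its vertices span a face. These are the extremal spheres in Stanley's upper bound theorem \cite{Sta75}. Let $s_d(\nu)$ be the number of combinatorial types of simplicial $d$-spheres with $\nu$ vertices, and let $\sn_d(\nu)$ be the number of neighbourly ones. For fixed $d\geq3$ it is known that
\[
2^{\Omega(\nu^{\lceil d/2\rceil})}\leq s_d(\nu)\leq 2^{O(\nu^{\lceil d/2\rceil}\log\nu)}.
\]
The upper bound, and the lower bound for even $d$, are due to Kalai \cite{Kal88}. The lower bound for odd $d$ is due to Nevo, Santos and Wilson \cite{NSW16}, following work of Pfeifle and Ziegler \cite{PZ04}. Only $2^{O(\nu\log\nu)}$ of these spheres bound convex polytopes \cite{GP86}.

Kalai conjectured in \cite{Kal88} that $\log\sn_d(\nu)/\log s_d(\nu)$ tends to $1$. In odd dimensions, even the exponent of $\nu$ in $\log\sn_d(\nu)$ has remained undetermined. To our knowledge, the best earlier lower bound for $d\geq4$ is $2^{\Omega(\nu^{\lfloor d/2\rfloor})}$, by Novik and Zheng \cite{NZ24}. For $d=3$ it is $2^{\Omega(\nu\log\nu)}$, and comes from the polytopes of Shemer \cite{She82} and Padrol \cite{Pad13}.

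We determine this exponent. Our results are the following.
\begin{enumerate}
\item For every $d\geq3$ we have
\[
\sn_d(\nu)\geq2^{\Omega(\nu^{\lceil d/2\rceil})},
\]
so that $\log\sn_d(\nu)=\nu^{\lceil d/2\rceil+o(1)}$. The number of \emph{shellable} neighbourly $d$-spheres is $2^{\Theta(\nu^{\lceil d/2\rceil})}$ (Theorem \ref{thm:main}). For shellable spheres without the neighbourliness condition, the same order of growth follows from \cite{Lee00,BZ11,Yan23}.
\item Whatever the true growth of $s_3(\nu)$ may be, we have
\[
\log\sn_3(48\nu)\geq(1-o(1))\log s_3(\nu)
\]
(Corollary \ref{cor:kalai}).
\end{enumerate}
We do not prove Kalai's conjecture in its sharp form, with limit $1$.

We phrase our method in the language of higher Auslander--Reiten theory. Dyckerhoff, Jasso and Walde \cite{DJW19} describe Iyama's higher Auslander algebras of type $\mathbb{A}$ \cite{Iya11} by the posets $\Delta(m,n)$ of $m$-simplices in an $n$-simplex. In their description a slice in the sense of Iyama and Oppermann \cite{IO11} is a simplicial complex, and the Coxeter functor is a translation of its vertices. They relate slice mutation to the filling of horns and to triangulations of cyclic polytopes. Our construction resembles these fillings: we glue in a simplex for each flip of such a triangulation.

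There are then two ways to move a slice. A mutation costs one simplex and no vertex. A Coxeter translation can be performed all at once, at the cost of one vertex, by passing through the injective slice. A slice that sweeps through the poset by these two moves meets every $m$-simplex exactly once, and this makes the resulting complex neighbourly. The number of spheres comes from the freedom in interleaving the moves.

The article is organised as follows.

\subsubsection*{\ref{sec:slices}\quad Slices and triangulations of cyclic polytopes}
We recall results of Oppermann and Thomas \cite{OT12} and of Rambau \cite{Ram97}. We use them to associate triangulations of cyclic polytopes to order ideals in a poset of simplices.

\subsubsection*{\ref{sec:fronts}\quad Manifolds swept out by slices}
We realise the two moves by attaching simplices to a manifold. Three earlier constructions are close to ours. Mutations alone produce Kalai's squeezed balls \cite{Kal88}. The region between a slice and its translate is a relative squeezed ball in the sense of \cite{NZ24}, where one such ball is replaced by a cone. Replacing linearly many balls by cones is the strategy of \cite{NSW16}, whose spheres are not neighbourly. The new point is to introduce linearly many cone points and still remain neighbourly. Flip sequences of polygons in which every diagonal appears once are studied in \cite{FKMS20}.

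\subsubsection*{\ref{sec:count}\quad The number of neighbourly spheres}
We choose the sweeps and prove the first result.

\subsubsection*{\ref{sec:three}\quad Neighbourly completion in dimension three}
We let the slice jump over edges that are already present, and prove the second result. The argument applies to all closed connected $3$-manifolds. That these have neighbourly triangulations at all is a theorem of Walkup \cite{Wal70}.

\subsubsection*{\ref{sec:gluing}\quad Gluing and shelling}
The appendix contains two standard facts about attaching balls and cones.

\subsection*{Conventions}
We write $[N]=\{0,1,\dots,N\}$. Complexes are finite abstract simplicial complexes, and $*$ denotes their join. For a finite set $A$, the simplex on $A$ is $\overline A$ and its boundary is $\partial A$. A complex is \emph{$k$-neighbourly} if every set of at most $k$ vertices is a face. A pure $d$-dimensional complex is \emph{shellable} if its facets can be ordered so that each one after the first meets the union of its predecessors in a pure $(d-1)$-dimensional complex. All manifolds that we construct are combinatorial manifolds. Implied constants may depend on the dimension.

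\section{Slices and triangulations of cyclic polytopes}
\label{sec:slices}

Throughout this section and the next we fix an integer $m\geq1$.

\subsection{Cyclic polytopes of even dimension}

Let $V$ be a finite set of at least $2m+2$ integers. The cyclic polytope $C(V)$ is the convex hull of the points $(t,t^2,\dots,t^{2m})$ with $t\in V$. We abbreviate $C([N])$ to $C(N)$. A \emph{triangulation} of $C(V)$ is understood to have vertex set $V$. It is a combinatorial $2m$-ball with boundary $\partial C(V)$. The set of triangulations depends only on the ordered set $V$.

By Gale's evenness criterion, the \emph{lower} facets of $C(V)$ are the disjoint unions of $m$ pairs of consecutive elements of $V$. The \emph{upper} facets are the disjoint unions of $\{\min V,\max V\}$ and $m-1$ such pairs. We use three standard facts.
\begin{itemize}
\item[(C1)] Every subset of $[N]$ with at most $m$ elements is a face of $\partial C(N)$. So is every $(m+1)$-subset which contains two consecutive integers.
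\item[(C2)] Let $w\notin V$. A triangulation of $C(V)$ extends to one of $C(V\cup\{w\})$ by \emph{placing} $w$: one adds the cones with apex $w$ over those facets of $C(V)$ which are not facets of $C(V\cup\{w\})$. If $w>\max V$, these are the upper facets.
\item[(C3)] For $v\in V$ there is a unique triangulation all of whose facets contain $v$, namely the cone with apex $v$ over the facets of $C(V)$ not containing $v$.
\end{itemize}
For $V=[N]$, we denote the triangulation in (C3) by $F^-_N$ if $v=0$ and by $F^+_N$ if $v=N$. Thus $F^+_{N+1}$ is the cone over the lower facets of $C(N)$.

\begin{definition}
Let $\I_N$ be the set of subsets $A=\{a_0<a_1<\dots<a_m\}$ of $[N]$ which contain no two consecutive integers. We order $\I_N$ by setting $A\leq B$ if $a_i\leq b_i$ for all $i$. Two sets $A,B\in\I_N$ \emph{intertwine} if, possibly after interchanging them,
\[
a_0<b_0<a_1<b_1<\dots<a_m<b_m.
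\]
For a triangulation $T$ of $C(N)$, let $e(T)$ be the set of elements of $\I_N$ which are faces of $T$.
\end{definition}

Suppose that $A$ and $B$ intertwine and that $T$ contains $\overline A*\partial B$. Replacing this subcomplex by $\partial A*\overline B$ gives a triangulation $T'$ with $e(T')=(e(T)\setminus\{A\})\cup\{B\}$. We call this operation the \emph{flip} which \emph{removes} $A$ and \emph{creates} $B$. Its \emph{support} is $A\cup B$.

\begin{theorem}[Oppermann and Thomas, Sections 2 and 4 in \cite{OT12}]
\label{thm:OT}
The following statements hold.
\begin{enumerate}
\item The elements of $e(T)$ are the sets $\{x_0,x_2,\dots,x_{2m}\}$, where $\{x_0<x_1<\dots<x_{2m}\}$ runs through the facets of $T$.
\item The map $e$ is a bijection from the triangulations of $C(N)$ to the subsets of $\I_N$ which consist of $\binom{N-m}{m}$ pairwise non-intertwining sets.
\item Two triangulations $T$ and $T'$ are related by a flip if and only if $e(T)$ and $e(T')$ differ in exactly one element each.
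\end{enumerate}
\end{theorem}

Let $\sigma=\{x_0<\dots<x_{2m}\}$ be a facet of $T$. With respect to the last coordinate, $\sigma\setminus\{x_i\}$ is an upper facet of $\sigma$ for odd $i$ and a lower facet for even $i$. Write $\sigma\prec\sigma'$ if an upper facet of $\sigma$ is a lower facet of $\sigma'$.

\begin{theorem}[Rambau \cite{Ram97}]
\label{thm:Rambau}
Let $T$ be a triangulation of a cyclic polytope. Then the relation $\prec$ on its facets has no directed cycles, and $T$ is shellable.
\end{theorem}

The following consequence is essentially contained in \cite{Ram97}. We include the proof because we need to know which faces are created.

\begin{lemma}
\label{lem:fan}
Every triangulation $T$ of $C(N)$ can be reached from $F^+_N$ by a sequence of flips whose supports contain $N$. The sequence can be chosen so that the sets it creates are the elements of $e(T)$ not containing $N$, each exactly once.
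\end{lemma}

\begin{proof}
Suppose that $T\neq F^+_N$. Among the facets of $T$ not containing $N$, choose a $\prec$-maximal one, say $\sigma=\{x_0<\dots<x_{2m}\}$. An upper facet of $\sigma$ cannot lie in $\partial C(N)$, since the upper facets of $C(N)$ contain $N$. It is therefore a lower facet of another facet of $T$, which contains $N$ by maximality. Hence $T$ contains $\overline A*\partial B$, where
\[
A=\{x_0,x_2,\dots,x_{2m}\}\qquad\text{and}\qquad B=\{x_1,x_3,\dots,x_{2m-1},N\}.
\]
The corresponding flip removes a set not containing $N$ and creates a set containing $N$. Repeating this step leads to $F^+_N$, and every element of $e(F^+_N)$ contains $N$. The reversed sequence is as required.
\end{proof}

\subsection{Slices, mutation, and Coxeter translation}

Subtracting $i$ from $a_i$ identifies $\I_N$ with the poset $\Delta(m,N-m)^\sharp$ of non-degenerate simplices of \cite{DJW19}. We write $A\pm1$ for the translates of a set $A$. The map $A\mapsto A-1$ corresponds to the Coxeter automorphism.

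From now on we also fix an integer $n\geq2m+1$. An \emph{ideal} is a downward closed subset of $\I_n$. For example, $\I_{n-1}$ is an ideal.

\begin{definition}
The \emph{slice} and the \emph{Coxeter translate} of an ideal $I$ are
\begin{align*}
\Sigma(I)&=\{A\in\I_{n+1}\setminus I\mid a_0=0\text{ or }A-1\in I\},\\
I^+&=\{A\in\I_n\mid a_0=0\text{ or }A-1\in I\}.
\end{align*}
\end{definition}

The set $I^+$ is an ideal containing $I$, and $I^+\setminus I=\Sigma(I)\cap\I_n$. If $I$ contains $\I_{n-1}$, then $I^+=\I_n$.

\begin{remark}
The slices $\Sigma(\emptyset)$ and $\Sigma(\I_n)$ are the projective and the injective slice of \cite{DJW19}. Adding one element to $I$ is a slice mutation.
\end{remark}

\begin{proposition}
\label{prop:slices}
For every ideal $I$ and every $N\geq n+1$ there is a triangulation $T_N(I)$ of $C(N)$ such that the following statements hold.
\begin{enumerate}
\item We have $T_{n+1}(\emptyset)=F^-_{n+1}$.
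\item The elements of $e(T_N(I))$ not containing $N$ are the elements of $I^+\setminus I$.
\item Let $A$ be a minimal element of $\I_n\setminus I$, and suppose that $A\in\I_{n-1}$. Then $T_N(I\cup\{A\})$ is obtained from $T_N(I)$ by the flip which removes $A$ and creates $A+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translation partitions $\I_{n+1}$ into chains. Each chain starts with a set containing $0$ and ends with a set containing $n+1$, so there are $\binom{n+1-m}{m}$ chains. The slice $\Sigma(I)$ consists of the first element outside $I$ of each chain.

Suppose that $A,B\in\Sigma(I)$ intertwine, with $a_0<b_0$. Then $A\leq B-1\in I$, which contradicts $A\notin I$. By Theorem \ref{thm:OT} there is a triangulation $T_{n+1}(I)$ with $e(T_{n+1}(I))=\Sigma(I)$. The three statements for $N=n+1$ follow from the same theorem, since in (3) we have
\[
\Sigma(I\cup\{A\})=(\Sigma(I)\setminus\{A\})\cup\{A+1\}.
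\]

For $N>n+1$, rename the vertex $n+1$ as $N$. Then place the vertices $n+1,\dots,N-1$ in this order, and call the result $T_N(I)$. When $w$ is placed, a facet of $C([w-1]\cup\{N\})$ not containing $N$ is a union of pairs of consecutive integers, so it remains a facet. Hence all added facets contain $N$. They are also independent of $I$. Statement (2) now follows from Theorem \ref{thm:OT}(1). Statement (3) follows because the flip in question has support in $[n]$.
\end{proof}

\section{Manifolds swept out by slices}
\label{sec:fronts}

\subsection{Flips and cones}

\begin{definition}
Let $K$ be a combinatorial $(2m+1)$-manifold with boundary, with vertex set $[N]$. A \emph{front} of $K$ is a triangulation of $C(N)$ which is a subcomplex of $\partial K$. We denote by $\miss(K)$ the set of $(m+1)$-subsets of $[N]$ which are not faces of $K$.
\end{definition}

\begin{lemma}
\label{lem:moves}
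Let $T$ be a front of $K$.
\begin{enumerate}
\item \emph{(Flip move.)} Let $T'$ be obtained from $T$ by a flip which removes $A$ and creates a set $B\in\miss(K)$. Then $K'=K\cup\overline{A\cup B}$ has front $T'$, and $\miss(K')=\miss(K)\setminus\{B\}$.
\item \emph{(Cone move.)} The complex $K'=K\cup((N+1)*T)$ has front $F^+_{N+1}$, and $\miss(K')=\miss(K)$.
\end{enumerate}
In both cases $K'$ is PL homeomorphic to $K$, and it is shellable if $K$ is.
\end{lemma}

\begin{proof}
(1) No face of $K$ contains $B$. The subsets of $A\cup B$ not containing $B$ form the $2m$-ball $\overline A*\partial B\subseteq T$. This ball is therefore the intersection of $K$ with the new simplex. The claims follow from Lemma \ref{lem:glue} and the definition of a shelling.

(2) The cone meets $K$ in $T$. By Lemma \ref{lem:glue}, the complex $K'$ is PL homeomorphic to $K$ and $\partial K'$ contains $(N+1)*\partial C(N)\supseteq F^+_{N+1}$. Every new face contains $N+1$. By (C1), every $(m+1)$-subset containing $N+1$ is a face. Shellability follows from Theorem \ref{thm:Rambau} and Lemma \ref{lem:shell}.
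\end{proof}

\begin{lemma}
\label{lem:cap}
Suppose that $K$ has a front, that $\miss(K)=\emptyset$, and that $\partial K$ is a combinatorial sphere. Let $w$ be a new vertex. Then $\widehat K=K\cup(w*\partial K)$ is an $(m+1)$-neighbourly closed manifold.
\end{lemma}

\begin{proof}
By (C1), every $m$-subset of $[N]$ is a face of the front, and hence of $\partial K$.
\end{proof}

\subsection{Advancing a slice}

Fix a subset $G\subseteq\I_n$, to be thought of as a set of faces which are present in advance. It will be empty in \S\ref{sec:count}.

\begin{definition}
Let $I$ be an ideal. A manifold $K$ with vertex set $[N]$, where $N\geq n+1$, \emph{has reached} $I$ if $T_N(I)$ is a front of $K$ and
\[
\miss(K)=\I_n\setminus(I^+\cup G).
\]
\end{definition}

In particular, if $K$ has reached an ideal containing $\I_{n-1}$, then $\miss(K)=\emptyset$. Both of our results will be deduced from the following statement.

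\begin{proposition}
\label{prop:round}
Suppose that $K$ has reached $I$. Let $J'\subseteq J$ be ideals such that
\[
I^+\subseteq J'\subseteq I^+\cup G,\qquad J\setminus J'\subseteq\I_{n-1},\qquad (J^+\setminus J')\cap G=\emptyset.
\]
Then one cone move followed by flip moves turns $K$ into a manifold which has reached $J$. The added facets which do not contain the new vertex are exactly the sets $A\cup(A+1)$ with $A\in J\setminus J'$.
\end{proposition}

\begin{proof}
After the cone move the front is $F^+_{N+1}$. By Lemma \ref{lem:fan} and Proposition \ref{prop:slices}(2), we can pass from $F^+_{N+1}$ to $T_{N+1}(J')$ by flips which create the elements of $(J')^+\setminus J'$. Their supports contain $N+1$.

Next, add the elements $A$ of $J\setminus J'$ to $J'$ one at a time, in an order compatible with $\leq$. By Proposition \ref{prop:slices}(3), this gives flips leading to $T_{N+1}(J)$, with supports $A\cup(A+1)$. They create the sets $A+1$, which are the elements of $J^+\setminus(J')^+$.

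Altogether the flips create the elements of $J^+\setminus J'$, each once. By assumption none of these lies in $I^+\cup G=J'\cup G$. Each is therefore missing at the moment of its creation, and every flip can be performed as a flip move. At the end, the missing sets are the elements of $\I_n$ outside
\[
J'\cup G\cup(J^+\setminus J')=J^+\cup G.\qedhere
\]
\end{proof}

\begin{example}
Let $m=1$, $n=4$ and $G=\emptyset$. The ball with facets $0125$, $0235$, $0345$ has reached $\emptyset$, and its missing edges are $13$, $14$, $24$. Take $J'=\{02,03,04\}$ and $J=J'\cup\{13\}$.

The cone move adds $0126$, $0236$, $0346$, $0456$. The passage to $T_6(J')$ adds $1236$ and $1346$, and the mutation at $13$ adds $1234$. Coning off the ten boundary triangles gives a neighbourly $3$-sphere with $8$ vertices and $20$ facets.
\end{example}

\section{The number of neighbourly spheres}
\label{sec:count}

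This section is devoted to the proof of our main result.

\begin{theorem}
\label{thm:main}
Let $d\geq3$. The number of combinatorial types of shellable neighbourly $d$-spheres with $\nu$ vertices is $2^{\Theta(\nu^{\lceil d/2\rceil})}$. In particular, $\sn_d(\nu)\geq2^{\Omega(\nu^{\lceil d/2\rceil})}$.
\end{theorem}

\subsection{A family of sweeps}

Let $G=\emptyset$ and $p=m+2$. For $A\in\I_n$ we write $\|A\|=a_0+\dots+a_m$. Set
\[
\X=\{A\in\I_{n-1}\mid p\text{ divides }\|A\|\text{ and }\|A\|\leq pa_0\}.
\]
The interval $[(m+1)n/p,\,n)$ contains at least $\lfloor n/p^2\rfloor$ multiples of $p$, and any $m+1$ of them form an element of $\X$. Hence
\begin{equation}
\label{eq:size}
|\X|\geq\binom{\lfloor n/p^2\rfloor}{m+1}=\Omega(n^{m+1}).
\end{equation}

\begin{proposition}
\label{prop:family}
Let $\nu\geq2n+4$. For every subset $X\subseteq\X$ there is a shellable $(2m+1)$-ball $K_X$ with the following properties.
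\begin{enumerate}
\item The complex $\widehat{K}_X$ is a shellable $(m+1)$-neighbourly sphere with vertex set $[\nu-1]$.
\item For $A\in\X$, the set $A\cup(A+1)$ is a facet of $\widehat K_X$ if and only if $A\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the shellable ball $K_0=(n+1)*F^-_n$. By (C2) and (C3), its boundary is
\begin{equation}
\label{eq:start}
F^-_n\cup\bigl((n+1)*\partial C(n)\bigr)=F^-_{n+1}\cup F^+_{n+1}.
\end{equation}
By (C1) and Theorem \ref{thm:OT}, the set $\miss(K_0)$ consists of the elements of $\I_n$ not containing $0$. Thus $K_0$ has reached $I_0=\emptyset$.

For $1\leq j\leq n$ define ideals
\[
L_j=\{A\in\I_{n-1}\mid\|A\|<pj\}\cup\{A\in X\mid\|A\|=pj\},\qquad I_j=I_{j-1}^+\cup L_j.
\]
Apply Proposition \ref{prop:round} with $I=I_{j-1}$, $J'=I_{j-1}^+$ and $J=I_j$, successively for $j=1,\dots,n$. The result is a shellable ball with $2n+2$ vertices. It has no missing $(m+1)$-subsets, because $L_n=\I_{n-1}$. Let $K_X$ be obtained from it by $\nu-2n-3\geq1$ further cone moves. By Lemma \ref{lem:cap}, the sphere $\widehat K_X$ is $(m+1)$-neighbourly.

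We show that $\widehat K_X$ is shellable. At every stage, the boundary facets outside the front form a second triangulation $U$ of $C(N)$. This holds initially by \eqref{eq:start}. A flip move does not change $U$, and a cone move extends $U$ by placing $N+1$. Since the last move is a cone move, $\partial K_X$ has the form
\[
U\cup\bigl((N+1)*\partial C(N)\bigr).
\]
Here $U$ is shellable by Theorem \ref{thm:Rambau}, and $\partial C(N)$ is shellable because it bounds a polytope \cite{BM71}. Two applications of Lemma \ref{lem:shell} show that $\partial K_X$ and $\widehat K_X$ are shellable.

It remains to prove (2). Translation increases $\|A\|$ by $p-1$, so induction on $j$ gives
\begin{equation}
\label{eq:bounds}
\begin{aligned}
A\in I_{j-1}^+&\ \Longrightarrow\ a_0<j\ \text{ or }\ \|A\|<pj,\\
A\in I_j&\ \Longrightarrow\ a_0<j\ \text{ or }\ \|A\|\leq pj.
\end{aligned}
\end{equation}
The facets of $\widehat K_X$ contained in $[n]$ are exactly the sets $A\cup(A+1)$ with $A\in I_i\setminus I_{i-1}^+$ for some $i$. Such a facet determines $A$.

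Let $A\in\X$ and write $\|A\|=pj$, so that $1\leq j\leq a_0<n$. By \eqref{eq:bounds} we have $A\notin I_{j-1}^+$. If $A\in X$, then $A\in I_j\setminus I_{j-1}^+$. If $A\notin X$, then $A\notin I_j$, whereas $A-1\in L_j$ gives $A\in I_j^+$. In this case $A$ belongs to none of the sets $I_i\setminus I_{i-1}^+$.
\end{proof}

\subsection{Counting combinatorial types}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=2m+1$ and $n=\lfloor(\nu-4)/2\rfloor$. Proposition \ref{prop:family} gives $2^{|\X|}$ distinct shellable neighbourly spheres on a fixed vertex set. Each combinatorial type occurs at most $\nu!$ times among them. Since $m+1\geq2$, estimate \eqref{eq:size} leaves $2^{\Omega(\nu^{m+1})}$ types.

Let $d=2m+2$, and write $\widehat K_X=K_X\cup(w*\partial K_X)$. This sphere bounds the shellable ball $w*K_X$. For a further vertex $w'$, the complex
\[
(w*K_X)\cup(w'*\widehat K_X)
\]
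is therefore an $(m+1)$-neighbourly $d$-sphere, and it is shellable by Lemma \ref{lem:shell}. The link of $w'$ is $\widehat K_X$, so these spheres are distinct. We count their types as before.

For the upper bound, a $d$-sphere with $\nu$ vertices has $O(\nu^{\lceil d/2\rceil})$ facets \cite{Sta75}. By a theorem of Benedetti and Ziegler \cite{BZ11}, there are $2^{O(f)}$ combinatorial types of shellable $d$-spheres with at most $f$ facets.
\end{proof}

Comparison with the bound of \cite{GP86} gives the following consequence.

\begin{corollary}
The proportion of polytopal spheres among the neighbourly $3$-spheres with $\nu$ vertices is $2^{-\Omega(\nu^2)}$.
\end{corollary}

\section{Neighbourly completion in dimension three}
\label{sec:three}

In this section $m=1$. For a closed connected $3$-manifold $\mathcal M$, let $t_{\mathcal M}(\nu)$ be the number of combinatorial types of triangulations of $\mathcal M$ with $\nu$ vertices. Let $\tn_{\mathcal M}(\nu)$ be the number of $2$-neighbourly ones.

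\begin{theorem}
\label{thm:three}
For every closed connected $3$-manifold $\mathcal M$ and every $\nu$ we have
\[
t_{\mathcal M}(\nu)\leq48\nu\,(\nu+1)^{48\nu}\,\tn_{\mathcal M}(48\nu).
\]
\end{theorem}

The proof has two parts. We first bring all vertices onto a front. We then sweep out the missing edges while avoiding those which are present.

\subsection{Collecting the vertices in one link}

\begin{lemma}
\label{lem:collect}
Let $M$ be a triangulation of $\mathcal M$ with $\nu$ vertices. There is a triangulation $M'$ of $\mathcal M$ with at most $4\nu$ vertices and with the following properties.
\begin{enumerate}
\item The link of some vertex $u$ contains a cycle through all other vertices of $M'$.
\item There is a map $\pi$ from the vertices of $M'$ to those of $M$ such that the facets of $M$ are exactly the four-element images of facets of $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
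Subdivide a facet of $M$ by a new vertex $u$, and let $\pi$ send $u$ to a vertex of this facet. The link of $u$ has a Hamiltonian cycle $Z$. We enlarge the link while preserving (2) and the existence of such a cycle.

Suppose that some vertex other than $u$ is not adjacent to $u$. By connectedness, there is such a vertex $x$ adjacent to a vertex $a$ of $Z$. Let $b$ and $b'$ be the neighbours of $a$ on $Z$. The graph of the $2$-sphere $\lk(a)$ is $3$-connected. It therefore contains paths from $x$ to $b$ and from $x$ to $b'$ which avoid $u$ and meet only in $x$. Together with the edges $ub$ and $ub'$ they form a cycle $Y$, which divides $\lk(a)$ into two discs $D$ and $D'$.

Form a third disc $E$ with boundary $Y$ as follows. Add the chord $ux$, and cone off the two resulting cycles with new vertices $c$ and $c'$, where $c$ is on the side of $b$. Now replace the star $a*(D\cup D')$ by
\[
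\bigl(a*(D\cup E)\bigr)\cup\bigl(a'*(D'\cup E)\bigr),
\]
where $a'$ is a third new vertex. This is a ball with the same boundary. Each of its interior faces contains one of $a,a',c,c'$ or the new edge $ux$. We therefore obtain another triangulation of $\mathcal M$.

The link of $u$ gains the vertices $x,a',c,c'$. Replacing $b,a,b'$ in $Z$ by
\[
b,\ a,\ c,\ x,\ c',\ a',\ b'
\]
gives a Hamiltonian cycle of the new link. Property (2) is preserved if $a'$, $c$ and $c'$ are sent to $\pi(a)$. Each step reduces the number of vertices outside the star of $u$ by one. The process ends after $\nu-4$ steps, with $4\nu-11$ vertices.
\end{proof}

\subsection{Sweeping past prescribed edges}

\begin{lemma}
\label{lem:skip}
Let $G\subseteq\I_n$ consist of subsets of the interval $(n/2,n]$. Suppose that each element of $G$ is of one of the following forms:
\begin{itemize}
\item a pair of multiples of $3$, or
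\item a pair $\{a+1,a+3\}$, where $3$ divides $a$ and $\{a,a+3\}\in G$.
\end{itemize}
If $K$ has reached $\emptyset$, then $n$ applications of Proposition \ref{prop:round} turn $K$ into a manifold with no missing edges.
\end{lemma}

\begin{proof}
The set $G$ is the union of the sets $G_j=\{A\in G\mid\|A\|\in\{3j,3j+1\}\}$ for $1\leq j\leq n$. Put $I_0=\emptyset$ and
\[
I_j'=I_{j-1}^+\cup G_j,\qquad I_j=I'_j\cup\{A\in\I_{n-1}\mid\|A\|\leq3j\}.
\]
These sets are ideals, by induction on $j$. Indeed, $I_{j-1}^+$ contains every $A\in\I_n$ with $\|A\|<3j$. An element of $G_j$ with sum $3j+1$ has the form $\{a+1,a+3\}$, and its only lower cover is $\{a,a+3\}\in G_j$.

Translation increases $\|A\|$ by $2$, so induction on $j$ also gives
\begin{equation}
\label{eq:skip}
A\in I_j\ \Longrightarrow\ a_0<j\ \text{ or }\ \|A\|\leq3j\ \text{ or }\ A\in G_j.
\end{equation}
We claim that $I_j^+\setminus I_j'$ does not meet $G$. Suppose that $B$ lies in both sets. Since $I_j'$ contains $G_1,\dots,G_j$, we have $\|B\|\geq3j+3$. From $n/2<b_0<b_1\leq n$ we obtain $3b_0>\|B\|$, and hence $b_0>j+1$.

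It follows that $B-1$ lies in $I_j$, has first entry greater than $j$, and has sum greater than $3j$. Its last entry is not divisible by $3$, so it is not in $G$. This contradicts \eqref{eq:skip}.

Thus Proposition \ref{prop:round} applies with $I=I_{j-1}$, $J'=I'_j$ and $J=I_j$. Finally, $I_n$ contains $\I_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $M$ be a triangulation with $\nu$ vertices. Choose $M'$, $u$ and $\pi$ as in Lemma \ref{lem:collect}, and write the cycle as $Z=(w_0,\dots,w_q)$. Then $q+2\leq4\nu$.

Let $D$ be one of the two discs into which $Z$ divides $\lk(u)$. Removing the interior of the ball $u*D$ from $M'$ leaves a manifold $M^\circ$ with the same vertices and with boundary $D\cup(u*Z)$. To \emph{stack} a new vertex on a boundary triangle means to attach the cone over that triangle. We enlarge $M^\circ$ in three steps.
\begin{enumerate}
\item For $1\leq i\leq q$, stack $x_i$ on $uw_{i-1}w_i$, and then stack $y_i$ on $ux_iw_i$. The boundary now contains the disc $u*P$, where $P$ is the path $w_0,x_1,y_1,w_1,\dots,x_q,y_q,w_q$.
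\item Attach the cone over $u*P$ with a new apex $z$.
\item Stack a new vertex on the triangle spanned by $z$, $u$ and the first vertex of $P$, and make it the new first vertex of $P$. Do this $3q+2$ times.
\end{enumerate}
The resulting manifold $K$ is PL homeomorphic to $M^\circ$ by Lemma \ref{lem:glue}.

Put $n=6q+3$. Label $z$ by $0$, the vertices of $P$ in order by $1,\dots,n$, and $u$ by $n+1$. Then $w_i$ has label $3(q+1+i)>n/2$, and $F^-_{n+1}$ is a front of $K$. The vertices $0$ and $n+1$ are adjacent to all others. The remaining edges of $K$ are the edges of $P$, the edges of $M^\circ$ among the $w_i$, and the edges $x_iw_i$.

Let $G$ consist of the edges of the last two kinds. It contains the edges $w_{i-1}w_i$, so it satisfies the assumptions of Lemma \ref{lem:skip}. With respect to $G$, the manifold $K$ has reached $\emptyset$. That lemma yields a manifold with $2n+2<48\nu-1$ vertices and no missing edges. Further cone moves and Lemma \ref{lem:cap} produce a $2$-neighbourly triangulation $M''$ of $\mathcal M$ with exactly $48\nu$ vertices.

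We now recover $M$ from $M''$. Every facet added to $M^\circ$ contains a vertex outside $M'$. For the facets $A\cup(A+1)$ this holds because they contain two consecutive elements of $[n]$; for the others it holds by construction. Hence $M''$ and the vertex set of $M'$ determine $M^\circ$. The triangles of $\partial M^\circ$ not containing $u$ form $D$, so the choice of $u$ then determines $M'$. Finally, $\pi$ determines $M$.

Thus $M$ is determined by $M''$, one of its vertices, and a partial map from its vertex set to a set of $\nu$ elements. For given $M''$ there are at most $48\nu(\nu+1)^{48\nu}$ such choices.
\end{proof}

\begin{corollary}
\label{cor:kalai}
We have $\log\sn_3(48\nu)\geq(1-o(1))\log s_3(\nu)$. Consequently,
\[
\limsup_{\nu\to\infty}\frac{\log\sn_3(\nu)}{\log s_3(\nu)}\geq48^{-2}.
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:three} gives $\log s_3(\nu)\leq\log\sn_3(48\nu)+O(\nu\log\nu)$, and $\log s_3(\nu)=\Omega(\nu^2)$. This proves the first claim. If the second failed, there would be a constant $\lambda>48^2$ with $\log s_3(48\nu)\geq\lambda\log s_3(\nu)$ for all large $\nu$. Iterating this inequality contradicts $\log s_3(\nu)=O(\nu^2\log\nu)$.
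\end{proof}

\appendix
\section{Gluing and shelling}
\label{sec:gluing}

The first statement is standard in PL topology; see Chapter 3 of \cite{RS72}.

\begin{lemma}
\label{lem:glue}
Let $K$ be a combinatorial $d$-manifold and $B$ a combinatorial $d$-ball. Suppose that $K\cap B$ is a combinatorial $(d-1)$-ball contained in both $\partial K$ and $\partial B$. Then $K\cup B$ is PL homeomorphic to $K$. The facets of its boundary are those facets of $\partial K$ and of $\partial B$ which do not lie in $K\cap B$.
\end{lemma}

\begin{lemma}
\label{lem:shell}
Let $K$ be a shellable $d$-dimensional complex, $L\subseteq K$ a shellable $(d-1)$-dimensional subcomplex, and $v$ a new vertex. Then $K\cup(v*L)$ is shellable.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ be a shelling of $L$. Append the facets $\sigma_i\cup\{v\}$, in this order, to a shelling of $K$. The first of them meets $K$ in $\overline{\sigma_1}$. For $i>1$, the $i$-th meets the preceding complex in
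\[
\overline{\sigma_i}\ \cup\ \Bigl(v*\Bigl(\overline{\sigma_i}\cap\bigcup_{k<i}\overline{\sigma_k}\Bigr)\Bigr),
\]
which is pure of dimension $d-1$.
\end{proof}

\end{document}
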